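\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oo}{\mathfrak o}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}

\title{Vector valued modular forms over polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

We give one short proof for the three structure theorems of Freitag and
Salvati Manni \cite[Theorems 3.3, 4.3, 7.2]{FS4}. They concern two hermitian
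modular groups, over the Eisenstein and the Gauss numbers, and one
quaternionic modular group. For each of them the scalar valued forms were
known to be a polynomial ring $\C[f_0,\dots,f_n]$. The theorems say that a
module of vector valued forms is generated by the Rankin--Cohen brackets
$\{f_i,f_k\}$, and they give its defining relations.

The proofs in \cite{FS4}, which follow \cite{FS3}, treat the groups one at a
time. The Jacobian determinant of the generators is identified with a special
modular form whose zero divisor is known from earlier work. With the help of
reflections in the group this form is divided out. There remain powers of the
$f_i$ as denominators, which have to be removed in a last step. Before that,
Wieber \cite{Wi} had settled a Siegel case by studying tensors with poles
along an explicit branch locus. Today the divisor of the Jacobian can also be
taken from a general theorem on orthogonal groups, proved by Wang \cite{Wa}
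after an idea of Vinberg. It rests on the Baily--Borel compactification and on
Gottschling's smoothness criterion.

Our point is that the zeros of the Jacobian need not be known. We write a
vector valued form as $\sum g_i\,df_i$. By Cramer's rule the $g_i$ are
rational functions of $f_0,\dots,f_n$. By the change of variables formula
these rational functions are locally square integrable, so the $g_i$ have no
poles. Cartan's formula then gives the generators and the relations together.
No divisors, reflections or compactifications occur, and no property of theta
series is used. We take over the three theorems on scalar valued forms which
are also the starting point of \cite{FS4}, and we need of them only that the
ring is a polynomial ring in $n+1$ forms of positive weight.

The tools are classical. Lemma \ref{descent} is an analogue of Solomon's
theorem on finite reflection groups \cite{So} (see \cite{Br} for reductive
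groups), and Cramer's rule is used in this way in \cite{So} and \cite{FS4}.
Square integrability is a familiar test for forms of top degree to be
holomorphic, see \cite{Gr}. Lemma \ref{fibres} is a variant of the separation
of points by Poincar\'e series \cite{Si}. Contraction with the Euler field is
the usual description of differentials on a weighted projective space
\cite{Do}.

The proof is in Section 2 and applies to any bounded domain (Theorem
\ref{main}). In Sections 3--5 we only compare automorphy factors, in order to
read off the three theorems (Theorems \ref{herm} and \ref{quat}).

\section{Modular forms as differential forms}

Let $\cH\subset\C^n$ be a domain which is biholomorphic to a bounded one. Let
$\Gamma$ act on $\cH$ properly discontinuously by biholomorphic maps (a finite
kernel is allowed), and let $j:\Gamma\times\cH\to\C^*$ be a holomorphic
automorphy factor. For $r\in\Z$ let $\cA(r)$ be the space of holomorphic
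functions $f$, and $\cM(r)$ the space of holomorphic $1$-forms $T$, on $\cH$
such that
\[
\gamma^*f=j(\gamma,Z)^rf,\qquad \gamma^*T=j(\gamma,Z)^rT
\qquad(\gamma\in\Gamma).
\]
We call $r$ the weight. Then $\cM=\bigoplus\cM(r)$ is a graded module over
$\cA=\bigoplus\cA(r)$. We write $\Jac$ for the derivative of a map. In
Sections 1 and 2 we make two assumptions.
\begin{itemize}
\item[(a)] There is an integer $m>0$ with
$\det\Jac(\gamma,Z)=\pm j(\gamma,Z)^{-m}$ for all $\gamma\in\Gamma$.
\item[(b)] $\cA=\C[f_0,\dots,f_n]$ is a polynomial ring in $n+1$ forms of
positive weight.
\end{itemize}

The group $\Gamma$ acts on the cone
\[
X=\cH\times\C^*,\qquad \gamma(Z,t)=\bigl(\gamma Z,\;t/j(\gamma,Z)\bigr).
\]
A function or differential form on $X$ is said to have weight $r$ if
$t\mapsto\lambda t$ multiplies it by $\lambda^r$. Let $\iota$ denote
contraction with the Euler field $t\,\partial/\partial t$. For a holomorphic
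form $\omega$ of weight $r$, Cartan's formula for the Lie derivative reads
\begin{equation}\label{cartan}
\iota\, d\omega+d\,\iota\omega=r\omega .
\end{equation}

We identify $f\in\cA(r)$ with $t^rf$ and $T\in\cM(r)$ with $t^rT$. Then
$\cA(r)$ consists of all invariant holomorphic functions of weight $r$ on $X$.
The space $\cM(r)$ consists of all invariant holomorphic $1$-forms $T$ of
weight $r$ on $X$ which do not involve $dt$, that is, which satisfy
$\iota T=0$. For homogeneous $f,g\in\cA$ we have $\iota\,df=\wt(f)f$, and hence
\begin{equation}\label{bracket}
\{f,g\}:=\wt(g)g\,df-\wt(f)f\,dg=\iota(dg\wedge df).
\end{equation}
This lies in $\cM$ because $\iota^2=0$. The terms with $dt$ cancel, so it is
the usual Rankin--Cohen bracket on $\cH$.

\section{The structure theorem}

We use two standard facts about an open set $V\subset\C^N$.
\begin{itemize}
\item[(I)] A holomorphic map $V\to\C^N$ with discrete fibres is open
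\cite{GR}. By the rank theorem its Jacobian determinant is not identically
zero.
\item[(II)] A rational function which is square integrable on $V$ is
holomorphic on $V$. (Near a general point of a polar divisor it would be a
unit times $w^{-k}$, where $w$ is a local coordinate and $k\ge1$. But
$|w|^{-2k}$ is not integrable.)
\end{itemize}

\begin{lemma}\label{fibres}
The map $F=(f_0,\dots,f_n):X\to\C^{n+1}$ has discrete fibres.
\end{lemma}

\begin{proof}
Let $\varphi=(\varphi_1,\dots,\varphi_n)$ map $\cH$ biholomorphically onto a
bounded domain. After a translation no $\varphi_i$ has a zero. For
$x=(Z,t)$ put
\[
u_0(x)=t^{2m}\det\Jac(\varphi,Z)^2,\qquad
u_i(x)=\varphi_i(Z)u_0(x)\quad(1\le i\le n).
\]
By (a) we have $u_0(\gamma x)=t^{2m}\det\Jac(\varphi\gamma,Z)^2$. The
translates of a relatively compact open set $U\subset\cH$ overlap with bounded
multiplicity, so
\[
\sum_\gamma\int_U|\det\Jac(\varphi\gamma,Z)|^2
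=\sum_\gamma\vol\varphi(\gamma U)<\infty .
\]
By the mean value inequality, $\sum_\gamma|u_i(\gamma x)|$ converges locally
uniformly. Hence the Poincar\'e series $\sum_\gamma u_i(\gamma x)^k$, $k\ge1$,
belong to $\cA$, and by (b) they depend only on $F(x)$. They are the Taylor
coefficients at $s=0$ of
\[
\sum_\gamma\frac1{u_i(\gamma x)^{-1}-s}.
\]
This meromorphic function of $s\in\C$ therefore depends only on $F(x)$, and it
has a pole at $u_i(x)^{-1}$. Poles are isolated, so every $u_i$ is locally
constant on each fibre of $F$. Then so are $\varphi_i(Z)=u_i/u_0$, hence $Z$,
and finally $t^{2m}$ and $t$.
\end{proof}

\begin{lemma}\label{descent}
The $df_i$ are linearly independent over $\cA$, and every $T\in\cM(r)$ is of
the form $T=\sum g_i\,df_i$ with $g_i\in\cA$.
\end{lemma}

\begin{proof}
By (a), the form $\eta=t^{-m-1}dz_1\wedge\dots\wedge dz_n\wedge dt$ is
invariant up to sign. We define holomorphic functions $\Delta,\Delta_i$ on $X$
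by
\[
df_0\wedge\dots\wedge df_n=\Delta\eta,\qquad
df_0\wedge\dots\wedge T\wedge\dots\wedge df_n=\Delta_i\eta,
\]
where $T$ replaces $df_i$. By Lemma \ref{fibres} and (I), $F$ is open and
$\Delta\not\equiv0$. So the $df_i$ are independent, and $T=\sum g_i\,df_i$
with $g_i=\Delta_i/\Delta$. The functions $\Delta,\Delta_i$ are homogeneous in
$t$ and pick up the same signs as $\eta$. Hence $\Delta_i\Delta$ and
$\Delta^2$ lie in $\cA$, and by (b)
\[
g_i=\Delta_i\Delta/\Delta^2=R_i\circ F
\]
with a rational function $R_i$. For a relatively compact open set
$U\subset X$, the change of variables formula gives
\[
\int_{F(U)}|R_i|^2\le\int_U|g_i\det\Jac F|^2
=\int_U|t^{-m-1}\Delta_i|^2<\infty .
\]
By (II), $R_i$ is holomorphic on the open set $F(U)$. So $g_i$ is holomorphic
on $X$. As it is invariant and homogeneous, it belongs to $\cA$.
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(a)} and {\rm(b)}. Then the brackets $\{f_i,f_k\}$ generate the
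$\cA$-module $\cM$. All relations between them follow from
$\{f,g\}=-\{g,f\}$ and
\begin{equation}\label{rel}
\wt(h)h\{f,g\}=\wt(g)g\{f,h\}+\wt(f)f\{h,g\},
\end{equation}
where $f,g,h$ run through $f_0,\dots,f_n$.
\end{theorem}

\begin{proof}
Let $\Omega^p$ be the $\cA$-module of $p$-forms on $X$ spanned by the
$df_{i_1}\wedge\dots\wedge df_{i_p}$, $i_1<\dots<i_p$. These form a basis,
since $\Delta\not\equiv0$, and (b) gives $d\Omega^p\subset\Omega^{p+1}$. For
$p\ge1$ a non-zero homogeneous $\omega\in\Omega^p$ has weight $r>0$. If
$\iota\omega=0$, then $\omega=\iota(d\omega/r)$ by \eqref{cartan}. Thus the
kernel of $\iota$ on $\Omega^p$ is $\iota\Omega^{p+1}$. By Lemma
\ref{descent}, the kernel of $\iota$ on $\Omega^1$ is $\cM$. Hence
\[
\Omega^3\overset{\iota}\longrightarrow\Omega^2
\overset{\iota}\longrightarrow\cM\longrightarrow0
\]
is exact. By \eqref{bracket}, the generators $dg\wedge df$ of $\Omega^2$,
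which are subject only to skew symmetry, are mapped to the brackets. The
elements $\iota(dh\wedge dg\wedge df)$ are the relations \eqref{rel}.
\end{proof}

\section{The hermitian half plane}

Let $\cH$ be the set of $Z\in\C^{2\times2}$ with $\ii(\bar Z'-Z)>0$, where the
prime denotes transposition. The Cayley transformation maps it onto a bounded
domain. The matrices
$M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ of the hermitian
symplectic group $\mathrm U(2,2)$ act by $MZ=(AZ+B)(CZ+D)^{-1}$. The
involution $\tau(Z)=Z'$ satisfies $\tau M\tau=\bar M$. We recall some
well-known formulae, with a proof.

\begin{lemma}\label{jac}
Put $\varepsilon=\det M$ and $\delta=\det(CZ+D)$. Then
\begin{gather*}
d(MZ)=(Z\bar C'+\bar D')^{-1}\,dZ\,(CZ+D)^{-1},\\
\det(\bar CZ'+\bar D)=\delta/\varepsilon,\qquad
\det\Jac(M,Z)=\varepsilon^2\delta^{-4}.
\end{gather*}
\end{lemma}

\begin{proof}
We have $d(MZ)=P\,dZ\,(CZ+D)^{-1}$ with $P=A-(MZ)C$. The symplectic relations
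$A\bar D'-B\bar C'=E$ and $C\bar D'=D\bar C'$ give $P(Z\bar C'+\bar D')=E$.
The other two formulae follow by taking determinants in
\[
\begin{pmatrix}E&-MZ\\0&E\end{pmatrix}M\begin{pmatrix}E&Z\\0&E\end{pmatrix}
=\begin{pmatrix}P&0\\C&CZ+D\end{pmatrix}.\qedhere
\]
\end{proof}

\section{Eisenstein and Gauss numbers}

Let $\oo$ be the ring of Eisenstein or of Gauss integers. We consider the
group $\Gamma[\ell]$ of all $M\in\mathrm U(2,2)\cap\GL(4,\oo)$ with
$M\equiv E\bmod\ell$, and the following data.
\[
\begin{array}{l|c|c|c}
 &\ell&j(M,Z)&m\\ \hline
\text{Eisenstein case}&\sqrt{-3}&\varepsilon\delta&4\\
\text{Gauss case}&1+\ii&\varepsilon\delta^2&2
\end{array}
\]
Since $\varepsilon$ is a unit congruent to $1$ modulo $\ell$, we have
$\varepsilon^3=1$ in the first case and $\varepsilon^4=1$ in the second. In
both cases Lemma \ref{jac} gives
\[
j(\bar M,Z')=j(M,Z),\qquad \det\Jac(M,Z)=j(M,Z)^{-m}.
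\]
By the first equation, $j(\tau,Z)=1$ extends $j$ to the group
$\Gamma=\Gamma[\ell]\rtimes\langle\tau\rangle$, which acts properly
discontinuously. By the second equation and $\det\Jac(\tau,Z)=-1$, assumption
(a) holds.

Now $\cA$ is the ring of symmetric modular forms which is called
$A(\Gamma[\ell])$ in \cite{FS4}. (In the Gauss case our weight $r$ is counted
there as $2r$.) By Lemma \ref{jac}, a holomorphic differential
$\tr(f(Z)\,dZ)$, where $f:\cH\to\C^{2\times2}$, lies in $\cM(r)$ if and only if
\[
f(MZ)=j(M,Z)^r(CZ+D)f(Z)(\bar CZ'+\bar D)'\quad(M\in\Gamma[\ell]),
\qquad f(Z')=f(Z)'.
\]
So $\cM$ is the module of symmetric vector valued forms of
\cite[Sections 3 and 4]{FS4}. (The symmetry condition is printed there as
$f(Z)=f(Z')$. The transposition of the value has to be understood, since this
is the law which the brackets obey.) Assumption (b) is the following known
result.

\begin{theorem}[\cite{FS1}, \cite{Ma}]
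In both cases $\cA$ is a polynomial ring in five forms
$f_0,\dots,f_4\in\cA(1)$.
\end{theorem}

In the Eisenstein case \cite{FS1} these are the five theta constants
$\Theta_1,\dots,\Theta_5$ of Dern and Krieg \cite{DK}. In the Gauss case
\cite{Ma} they are five linearly independent theta squares
$\Theta(1)^2,\dots,\Theta(5)^2$. Theorem \ref{main} now gives Theorems 3.3 and
4.3 of \cite{FS4}.

\begin{theorem}\label{herm}
In the Eisenstein case and in the Gauss case,
\[
\cM=\sum_{0\le i<k\le4}\cA\,\{f_i,f_k\},\qquad
\{f_i,f_k\}=f_k^2\,d(f_i/f_k).
\]
The skew symmetry of the bracket and the equations
\[
f_l\{f_i,f_k\}=f_k\{f_i,f_l\}+f_i\{f_l,f_k\}
\]
form a system of defining relations.
\end{theorem}

\section{Hurwitz quaternions}

Let $\cZ\cong\C^6$ be the complexified space of hermitian $2\times2$-matrices
over the quaternions $\HH$. The half plane $\cH\subset\cZ$ consists of the
elements with positive definite imaginary part. It too has a bounded Cayley
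transform. We write $Z\mapsto\check Z$ for the isomorphism
$(\HH\otimes_{\mathbb R}\C)^{2\times2}\cong\C^{4\times4}$ and extend
quaternionic conjugation $\C$-linearly. On $\cZ$ there is the non-degenerate
quadratic form
\[
q\begin{pmatrix}z_0&z_1\\ \bar z_1&z_2\end{pmatrix}=z_0z_2-z_1\bar z_1,
\qquad q(Z)^2=\det\check Z .
\]
The connected group $\Sp(2,\HH)=\mathrm{SO}^*(8)$ acts on $\cH$ by
$MZ=(AZ+B)(CZ+D)^{-1}$. The group generated by these maps and by $\tau(Z)=Z'$
carries the automorphy factor
\[
j(M,Z)=\det(\check C\check Z+\check D),\qquad j(\tau,Z)=1.
\]

\begin{lemma}\label{conf}
For $\gamma$ in this group and $W\in\cZ$ we have
\[
q(\Jac(\gamma,Z)W)=j(\gamma,Z)^{-1}q(W).
\]
In particular, $\det\Jac(\gamma,Z)=\pm j(\gamma,Z)^{-3}$.
\end{lemma}

\begin{proof}
The formula is compatible with composition and is clear for $\tau$. The group
$\Sp(2,\HH)$ is generated by the translations, the maps $Z\mapsto UZ\bar U'$
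and $Z\mapsto-Z^{-1}$ \cite{Kr}. Their derivatives send $W$ to $W$,
$UW\bar U'$ and $Z^{-1}WZ^{-1}$, and $j$ equals $1$, $(\det\check U)^{-1}$ and
$\det\check Z$. Since $q(W)^2=\det\check W$, the formula holds on $\Sp(2,\HH)$
after squaring. By connectedness it holds as it stands.
\end{proof}

Let $\oo$ be the ring of Hurwitz integers and $\mathfrak p=(1+\ii_1)$. We take
for $\Gamma$ the group $\Gamma(\oo)[\mathfrak p]$ of \cite{FH}. It is generated
by the principal congruence subgroup of level $\mathfrak p$ in $\Sp(2,\oo)$,
taken modulo $\pm E$, and by the permutations and even sign changes of the four
coordinates of $z_1$. It is a finite extension of that congruence subgroup and
so acts properly discontinuously. By Lemma \ref{conf}, assumption (a) holds
with $m=3$.

In \cite[Section 7]{FS4} the vector valued forms are written as functions
$f:\cH\to\cZ$ with
\[
f(\gamma Z)=j(\gamma,Z)^r\Jac(\gamma,Z)f(Z)\qquad(\gamma\in\Gamma).
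\]
We identify $f$ with the differential $b(f,dZ)$, where $b$ is the bilinear
form of $q$. By Lemma \ref{conf}, this transformation law says precisely that
$b(f,dZ)\in\cM(r-1)$. So the module considered there is $\cM$, up to the
numbering of its homogeneous parts. Assumption (b) is again a known result.

\begin{theorem}[\cite{FH}, \cite{FS2}]
For $\Gamma=\Gamma(\oo)[\mathfrak p]$ the ring $\cA$ is freely generated by six
forms $\vartheta_1,\dots,\vartheta_6\in\cA(1)$ and one form $G\in\cA(3)$.
\end{theorem}

Theorem \ref{main} now gives Theorem 7.2 of \cite{FS4}.

\begin{theorem}\label{quat}
For $\Gamma=\Gamma(\oo)[\mathfrak p]$ we have
\[
\cM=\sum_{i}\cA\,\{G,\vartheta_i\}+\sum_{i<k}\cA\,\{\vartheta_i,\vartheta_k\}.
\]
The skew symmetry of the bracket and the equations \eqref{rel}, with $f,g,h$
among $G,\vartheta_1,\dots,\vartheta_6$, form a system of defining relations.
\end{theorem}

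\end{document}
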